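\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\gf}[1]{\ensuremath{\mathrm{GF}(#1)}}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Recognising binary matroids]
{Circuit-hyperplanes and the recognition of binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a binary matroid with sufficiently many
circuit-hyperplanes has a large minor in one of five explicit families:
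the binary spikes, and four families built from cylindrical grids.
This determines exactly which minor-closed classes of binary matroids
need exponentially many calls to a rank oracle to be recognised.
They are the classes containing one of the five families, and for every
other class quasi-polynomially many calls suffice.
We also disprove three conjectures of Mayhew, Royle, and Whittle, which
predicted that high connectivity makes recognition easy.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

An \emph{oracle algorithm} learns about a matroid only by asking for the
ranks of subsets.
Our starting point is a theorem of Seymour's.

\begin{theorem}[{\cite{Sey81}}]
For each $m\geq 3$, an oracle algorithm that decides whether a matroid is
binary makes at least $2^{m-1}$ calls on some matroid with $2m$ elements.
\end{theorem}

The proof uses the \emph{binary spike} $S_{m}$.
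Its ground set is partitioned into $m$ pairs, called \emph{legs}, and its
cycle space is spanned by the unions of two legs together with one
transversal of the legs.
It has $2^{m-1}$ circuit-hyperplanes that are transversals.
Relaxing any one of them changes a single rank and produces a non-binary
matroid.

On the other hand, graphic matroids \cite{Sey81} and regular matroids
\cite{Tru82} can be recognised with polynomially many calls.
Mayhew, Royle, and Whittle \cite{MRW} showed that the same is true of the
binary matroids with no $M(K_{3,3})$-minor, provided that the input is
internally $4$-connected.
They suggested that spike-like $3$-separations are the real source of the
difficulty, and conjectured \cite[Conjectures~1.2--1.4]{MRW} that there
are polynomial-time oracle algorithms to decide
\begin{enumerate}[label=\textup{(\alph*)}]
\item whether an internally $4$-connected matroid is binary,
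\item whether an internally $4$-connected matroid lies in a given proper
minor-closed class of binary matroids, and
\item whether a $3$-connected matroid with no spike-like flower of a given
order is binary.
\end{enumerate}
The next theorem shows that all three conjectures are false.

\begin{theorem}
\label{counter}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n$ is a sufficiently large multiple of $4$, then there is an
$\lfloor n/11\rfloor$-connected binary matroid with $n$ elements and at
least $2^{n/2}/(4\sqrt{n})$ circuit-hyperplanes.
\item If $m$ is a positive multiple of $16$, then there is a $4$-connected
even-cycle matroid with $32m$ elements and at least $2^{m-1}$
circuit-hyperplanes.
\end{enumerate}
\end{theorem}

This leaves open the question behind the conjectures: what does make
recognition hard?
Our main results answer it for minor-closed classes.

We identify sets with their characteristic vectors over \gf{2}.
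The \emph{boundary} of a set of edges in a graph $G$ is the set of vertices
at which it has odd degree.
If $U$ is a space of even subsets of $V(G)$, then $M(G,U)$ is the binary
matroid whose cycles are the edge sets with boundary in $U$.
Let $D_{l,m}$ be the graph with vertices $(i,a)$, for $0\leq i\leq m$ and
$a\in\Z_{l}$, in which $(i-1,a)$ is joined to $(i,a)$ and to $(i,a+1)$.
We write $(\alpha;\beta)$ for the vertex set with characteristic vector
$\alpha$ on level $0$ and $\beta$ on level $m$.
Define
\begin{align*}
Q_{m}&=M\bigl(D_{2,m},\langle(11;11)\rangle\bigr),\\
R_{m}&=M\bigl(D_{4,m},\langle(1111;0000),(0000;1010),(0000;0101)\rangle\bigr),\\
L_{m}&=M\bigl(D_{4,m},\langle(1111;0000),(0000;1111),(1000;0010)\rangle\bigr).
\end{align*}
For $m\geq3$, the \emph{obstructions of order $m$} are $S_{m}$, $Q_{m}$,
$R_{m}$, $L_{m}$, and $L_{m}^{*}$.
Each is a minor of the next member of its family, and each has at least
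$2^{m-3}$ circuit-hyperplanes.
Only the first family has large spikes as minors (\Cref{basic}).

\begin{theorem}
\label{unavoidable}
For every $m\geq3$ there is an integer $k$ with the following property.
If a binary matroid has no obstruction of order $m$ as a minor, then it has
at most $k$ circuit-hyperplanes, and any two of them, $X$ and $X'$, satisfy
$|X-X'|\leq k$.
\end{theorem}

\begin{theorem}
\label{dichotomy}
Let \mcal{M} be a minor-closed class of binary matroids.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \mcal{M} contains obstructions of arbitrarily large order, then,
for large $n$, every oracle algorithm that decides membership of \mcal{M}
makes at least $2^{n/8-4}$ calls on some matroid with at most $n$ elements.
\item Otherwise there is an oracle algorithm that decides whether an
arbitrary $n$-element matroid belongs to \mcal{M} with
$2^{(\log n)^{O(1)}}$ calls.
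\end{enumerate}
\end{theorem}

Thus the number of circuit-hyperplanes in a minor-closed class of binary
matroids is either bounded or exponential.
Moreover, relaxing circuit-hyperplanes accounts for every exponential lower
bound on the number of calls needed to recognise such a class.

Statement~(ii) counts oracle calls only, and places no bound on the
computation between them.
The constants come from a compactness argument and are not explicit.
We have not shown that each of the five families is indispensable.
Nor have we been able to obtain a polynomial bound, although we expect one.

\begin{conjecture}
In \textup{\Cref{dichotomy}(ii)}, polynomially many calls suffice.
\end{conjecture}

We prove \Cref{counter} in \Cref{examples}.
In \Cref{cylinders} we describe a binary matroid with a circuit-hyperplane
by a matrix, and show that certain submatrices force an obstruction.
\Cref{tame} studies the matrices without these submatrices.
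Its first step is close to results of Huczynska and Vatter \cite{HV06} on
permutations and of Atminas \cite{Atm} on bipartite graphs, and our
submatrices are variants of the chain circuits of Alecu and Lozin
\cite{AL}.
In \Cref{minors} we prove \Cref{unavoidable} by bounding the size of a
matroid with two complementary circuit-hyperplanes.
Such matroids also arise in the work of Mayhew, Oporowski, Oxley, and
Whittle \cite{MOOW11}.
Finally, \Cref{algorithms} contains the proof of \Cref{dichotomy}.
We make no use of the structure theory for matroid minors.
Undefined terminology follows Oxley \cite{Oxl11}.

\section{Counterexamples}
\label{examples}

We first record Seymour's argument in the form that we need.

\begin{proposition}
\label{relax}
Let \mcal{M} be a class of binary matroids, and let $N\in\mcal{M}$ have
$h\geq3$ circuit-hyperplanes.
An oracle algorithm that decides membership of \mcal{M} makes at least $h$
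calls on $N$.
If $N$ is $k$-connected, this holds even when the algorithm need only be
correct on $k$-connected inputs.
\end{proposition}

\begin{proof}
Relax a circuit-hyperplane $X$.
This raises the rank of $X$ and changes no other rank, so it preserves
$k$-connectivity.
If the result were binary, it would be represented by $[I|J]$, where $J$ is
an all-ones matrix.
Such a matroid has at most one circuit-hyperplane, while the relaxation has
at least two.
Therefore the algorithm must ask for the rank of $X$.
\end{proof}

A $4$-connected matroid is internally $4$-connected, and has no spike-like
flower of order six.
Even-cycle matroids form a proper minor-closed class of binary matroids.
Hence \Cref{counter} and \Cref{relax} refute the three conjectures.
For part~(i) we average over self-dual codes, as in \cite{MST72}.

\begin{proof}[Proof of \textup{\Cref{counter}}]
For a set $E$ of even size, let $V_{E}$ be the symplectic space of even
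subsets of $E$ modulo $E$.
Let $|E|=n$, so that $V_{E}$ has dimension $2g=n-2$.
Self-dual codes on $E$ correspond to maximal totally isotropic subspaces of
$V_{E}$, and there are $\prod_{i=1}^{g}(2^{i}+1)$ of these.
Choose one uniformly at random, and let $N=N^{*}$ be the matroid with this
code as its cycle space.
A given totally isotropic subspace of dimension $j$ is contained in the
chosen one with probability
\[
\prod_{i=g-j+1}^{g}(2^{i}+1)^{-1}\leq 2^{-jg+j(j-1)/2}.
\]

Let $|X|=n/2$, and let $2h=n/2-2$.
The codes containing $X$ correspond to the maximal totally isotropic
subspaces of $V_{X}\oplus V_{E-X}$.
If such a subspace is the graph of an isometry, then $X$ and $E-X$ are
circuits, so $X$ is a circuit-hyperplane.
The proportion that are graphs of isometries is
\[
\frac{|\mathrm{Sp}(2h,2)|}{\prod_{i=1}^{2h}(2^{i}+1)}
=\frac{\prod_{i=1}^{h}(1-4^{-i})}{\prod_{i=1}^{2h}(1+2^{-i})}>\frac14.
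\]
So the expected number of circuit-hyperplanes is at least
$\binom{n}{n/2}/(4(2^{g}+1))$, which exceeds $2^{n/2}/(3\sqrt{n})$ for
large $n$.

The probability that $N$ has a circuit of size at most $n/10$ is at most
$2^{0.47n-g}$.
Let $j=\lceil2\sqrt{n}\rceil$.
A set of size $n/2$ supports at most $4\cdot2^{j(g+1-j)}$ subspaces of
dimension $j$, so the probability that some such set has nullity at least
$j$ is at most $2^{n+2-j(j-1)/2}$.
Both probabilities are exponentially small, and $N$ has only $2^{n/2}$
cycles.
Hence some $N$ avoids both events and has at least $2^{n/2}/(4\sqrt{n})$
circuit-hyperplanes.
As $N=N^{*}$, the connectivity $\lambda(S)$ is $|S|$ minus twice the
nullity of $S$.
It equals $|S|$ when $|S|\leq n/10$, and is at least $n/10-2j\geq n/11$
when $n/10<|S|\leq n/2$.
This proves~(i).

For~(ii), obtain $G$ from $D_{16,m}$ by identifying $(0,a)$ with $(m,a)$
for every $a$.
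Then $G$ is simple, connected, bipartite, and $4$-regular.
The translations and the map $(i,a)\mapsto(i,i-a)$ show that it is
edge-transitive.
The connectivity of a connected edge-transitive simple graph equals its
minimum degree \cite{Wat70}, so $G$ and $M(G)$ are $4$-connected.
Call a cycle of $G$ \emph{even} if it has an even number of edges between
levels $0$ and $1$, and let $N$ be the matroid of even cycles.
Between each two consecutive levels choose one of the two perfect
matchings, using the shifted matching an odd number of times.
We obtain an even Hamiltonian cycle, and each of its chords forms odd
cycles with it.
This gives $2^{m-1}$ circuit-hyperplanes.

We have $\lambda_{N}(S)\geq\lambda_{M(G)}(S)$ unless neither $S$ nor its
complement contains an odd cycle.
In that case $\lambda_{N}(S)=s-c$, where $s$ is the number of vertices
shared by the two sides and $c$ is their total number of components.
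Since $G$ has $16$ disjoint odd cycles, $s\geq16$.
Each component is either a single edge with both ends shared, or has at
least three shared vertices.
Each shared vertex lies in two components, at most one of which is a single
edge.
Thus $c\leq5s/6$, and $\lambda_{N}(S)\geq3$.
Therefore $N$ is $4$-connected.
\end{proof}

The next result shows that even excluding a spike as a minor does not make
recognition easy.

\begin{proposition}
\label{basic}
An obstruction of order $m$ has at most $8m$ elements and at least
$2^{m-3}$ circuit-hyperplanes.
None of $Q_{m}$, $R_{m}$, $L_{m}$, and $L_{m}^{*}$ has an $S_{25}$-minor.
\end{proposition}

\begin{proof}
We have already considered spikes, so by duality it suffices to treat
$Q_{m}$, $R_{m}$, and $L_{m}$.
Choose one of the two perfect matchings between each two consecutive levels
of $D_{l,m}$.
In the case of $L_{m}$, let the number of shifted matchings be a multiple
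of four.
The union $X$ consists of $l$ disjoint paths, and inspection of $U$ shows
that $X$ is a circuit.
Colour the paths alternately with two colours.
Every member of $U$ has an even number of vertices of each colour, and
every edge outside $X$ joins different colours.
Hence $X$ is a flat.
Its size, $lm$, is the rank of the matroid, so it is a circuit-hyperplane.

Every minor of these matroids has the form $M(G,U)$, where $U$ is supported
on at most eight vertices.
Suppose that $S_{25}$ has this form.
Then at least $17$ other vertices define non-empty edge cuts, and these are
cocycles.
A cocycle of $S_{25}$ is either a transversal or the union of an even
number of legs.
Each edge lies in at most two of the cuts, so at most four are
transversals.
Two of the remaining $13$ share a leg, which is then a parallel pair.
This is impossible.
\end{proof}

\section{Cylinders}
\label{cylinders}

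Let $A$ be a \gf{2} matrix whose rows and columns are indexed by disjoint
non-empty sets $X$ and $Y$.
Let $N(A)$ be the binary matroid on $X\cup Y$ whose cycles are the vectors
$(u,v)$ such that $v$ has even weight and $u+Av$ is constant.
For example, $N(I_{m})\cong S_{m}$.

\begin{proposition}
\label{matrix}
A set $X$ is a circuit-hyperplane of a binary matroid $N$ if and only if
$N=N(A)$ for a matrix $A$ with row set $X$.
Moreover, $N(A)^{*}=N(A^{T})$.
Complementing a row or column of $A$ leaves $N(A)$ unchanged.
Passing to a non-empty submatrix contracts the omitted rows and deletes the
omitted columns.
\end{proposition}

\begin{proof}
Let $X$ be a circuit-hyperplane with complement $Y$, and fix $y_{0}\in Y$.
For each $y\in Y$, the vector $y+y_{0}$ is a sum of elements of $X$.
Take the coefficients in such a sum as column $y$.
As every cycle meets $Y$ evenly, $N=N(A)$.
The other statements can be read from the cycle space.
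\end{proof}

A \emph{cylinder of length $m$} is a matrix with rows $x_{i,a}$ and columns
$y_{j,b}$, for $1\leq i,j\leq m$ and $a,b\in\Z_{l}$, such that
\[
A[x_{i,a},y_{j,b}]=K_{a,b}+[b=a][i\geq j]+[b=a-1][i\geq j+\epsilon].
\]
Here a bracket is $1$ or $0$ according as its contents are true or false,
$K$ is any $l\times l$ matrix, and either $\epsilon=1$ and $l\geq1$, or
$\epsilon=0$ and $l\geq5$.
Reversing both indices shows that the transpose of a cylinder is a
cylinder.
It is essential that the bound in the next lemma does not depend on $l$.

\begin{lemma}
\label{cylinder}
For every $m\geq3$ there is an integer $m_{0}$ such that, if $A$ is a
cylinder of length $m_{0}$, then $N(A)$ has an obstruction of order $m$ as
a minor.
\end{lemma}

\begin{proof}
Let $m_{0}$ be large and odd.
If $l=1$, then $N(A)$ is a spike, so assume that $l\geq2$.
Let $G$ be the graph in which $x_{i,a}$ joins $(i-1,a)$ to $(i,a)$, and
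$y_{j,b}$ joins $(j-1,b)$ to $(j-1+\epsilon,b+1)$.
The edges $x_{i,a}$ with $a$ fixed form a path, which we call \emph{strand}
$a$.
The ends of the strands are the left and right \emph{terminals}.
Apart from the term $K_{a,b}$, the entry $A[x,y]$ counts the ends of $y$
that precede $x$ on its strand.
For a set $Z$ of edges, let $s_{b}$ be the parity of the number of edges
$y_{j,b}$ in $Z$.
It follows that $Z$ is a cycle of $N(A)$ if and only if its boundary is a
set $(\alpha;\beta)$ of terminals, and
\begin{equation}
\label{cycle}
s\ \text{has even weight and}\ \alpha+Ks\ \text{is constant}.
\end{equation}
For any edge set with such a boundary, $\beta=\alpha+\partial s$, where
$(\partial s)_{a}=s_{a}+s_{a-1}$.

If $\epsilon=0$, delete the edges $y_{1,b}$.
If $\epsilon=1$, delete $y_{j,b}$ for odd $j$, and contract $x_{i,a}$ for
even $i$.
In both cases we obtain a long cylindrical \emph{grid}: the remaining edges
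$y_{j,b}$ form disjoint cycles, called \emph{meridians}, and the terminals
are pendant.
The description \eqref{cycle} holds for this minor too.
Call $A$ \emph{balanced} if $l$ is even and $K\one$ is constant, where
$\one$ is the all-ones vector.
This says that the meridians are cycles of the matroid.

\begin{sublemma}
If neither $A$ nor $A^{T}$ is balanced, then $N(A)$ has an $S_{m}$-minor.
\end{sublemma}

\begin{proof}
Shorten the grid so that it has $m+2$ meridians.
Between consecutive meridians contract one edge, alternately on strands $0$
and $1$, and delete the others.
In each of the $m$ inner meridians contract all edges except $y_{j,0}$ and
$y_{j,1}$, and call this pair a leg.
Every cycle of the resulting matroid meets all the legs with the same
parity.
The union of two legs is a cycle.
A single leg is not, since $A$ is not balanced.

Since $A^{T}$ is not balanced, \eqref{cycle} has a solution in which
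$\alpha$ has odd weight.
The subgraph of undeleted edges is connected, so it contains an edge set
with boundary $(\alpha;\alpha+\partial s)$.
After adding a meridian if necessary, this set has the prescribed vector
$s$.
Thus some cycle meets each leg once.
Choose one whose set $Z$ of elements outside the legs is minimal.
Contract $Z$, and delete all other elements outside the legs.
By minimality no leg becomes a cycle, so we obtain $S_{m}$.
\end{proof}

Now assume that $A$ is balanced.
The boundary determines $s$ up to adding $\one$, and this does not affect
\eqref{cycle}.
Therefore $N(A)=M(G,U)$, where
\[
U=\{(Ks+c\one;\,Ks+c\one+\partial s)\colon s\ \text{has even weight},\
c\in\gf{2}\}.
\]
When $\epsilon=1$ and $K=0$, the values $l=2$ and $l=4$ give the families
$Q_{m}$ and $R_{m}$, so these matroids are self-dual.
By duality it therefore suffices to find $Q_{m}$, $R_{m}$, or $L_{m}$ as a
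minor of $N(A)$.
If $l=2$, then $N(A)=Q_{m_{0}}$, so assume that $l\geq4$.
Let $\phi=1010\cdots10$.
The vectors $\partial s$ above form the orthogonal complement of
$\langle\one,\phi\rangle$, and $\partial s=0$ only for constant $s$.
Hence:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $(u;u)\in U$ if and only if $u$ is constant;
\item $(w;w)\in U^{\perp}$ if and only if $w\in\langle\one,\phi\rangle$.
\end{enumerate}

Let $J$ be the binary matroid on the terminals with cycle space $U$.
All its circuits have even size.
We use two operations, each of which corresponds to taking a minor.
To \emph{delete} a terminal, delete its pendant edge.
This deletes it from $J$.
To \emph{merge} a run of cyclically consecutive remaining terminals on one
side, identify them by contracting edges, using the nearest meridian.
This replaces their coordinates in $U$ by their sum.
Any number of disjoint runs can be merged at the cost of one meridian,
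leaving the new terminals pendant.
We use at most three rounds of merging on each side.
To \emph{splice} two consecutive terminals, merge them and delete the
result.
This retains exactly the cycles that contain both or neither.

If $p\in\{2,4\}$ and $l>p$, then the grid has a $D_{p,m+3}$-minor whose end
levels are any prescribed $p$ terminals on each side.
Indeed, we can first reduce to between $p+1$ and $2p$ strands.
As one strand is spare, the vertices of each level can then be built from
those of the previous level one at a time, using a bounded number of
meridians per level.
If $l=p=4$, then $G$ is already $D_{4,m_{0}}$.
Contracting the shifted matching between two levels, and deleting the other
matching, rotates one side.
So it suffices to reduce $U$ to the space defining $Q_{m}$, $R_{m}$, or
$L_{m}$, up to rotating and exchanging the sides.

If a circuit of $J$ meets each side in a positive even number of terminals,
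then we delete all other terminals, merge an odd run on each side, and
obtain $Q_{m}$.
So assume that every circuit meeting both sides is \emph{odd}, meaning that
it meets each side in an odd number of terminals.
Let $B$ be the union of a basis of the left side and a basis of the right
side, and let $d$ be its nullity.
All circuits in $B$ are odd.
They are pairwise disjoint, since otherwise two of them would have a
circuit as their symmetric difference.
Thus there are $d$ of them.
They span $U$ together with $U_{1}$ and $U_{2}$, the spaces of cycles on the
left and right sides.

\begin{sublemma}
If $d\geq2$, then $N(A)$ has a $Q_{m}$-minor.
\end{sublemma}

\begin{proof}
Suppose that some circuit in $B$ has at least three terminals on one side.
Keep only this circuit and one other, and splice two consecutive terminals
on that side, one from each.
We obtain a circuit that meets each side in a positive even number of
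terminals.
So we can assume that, for every choice of $B$, all circuits in $B$ are
parallel pairs.

If $U$ were spanned by pairs, then by (U1) and (U2) each parallel class
would have even size and $(\phi;\phi)$ would be constant on it.
Then $(\phi;\phi)\in U$, contradicting (U1).
Hence one side, say the left, contains a circuit $T$ with $|T|\geq4$.
Choose $B$ to contain $T-t$ for some $t\in T$.
Let $\{a,b\}$ and $\{a',b'\}$ be circuits in $B$, with $a$ and $a'$ on the
left.
Then $a\notin T$, for otherwise $(B-a)\cup t$ would contain the circuit
$(T-a)\cup b$.
Similarly $a'\notin T$.
Keep only $T\cup\{a,b,a',b'\}$.
Splice $a$, and then $a'$, with a neighbouring member of $T$.
This gives a circuit with $|T|-2$ left terminals and two right terminals.
\end{proof}

From now on $d\leq1$.
Then the cycles that meet each side evenly form $U_{1}\oplus U_{2}$, so
each $U_{i}$ contains $\one$ and is orthogonal to $\phi$.
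Call a side \emph{paired} if its space $U_{i}$ is spanned by pairs.
A side that is not paired contains a circuit of size at least four, so it
can be reduced to four terminals with space $\langle1111\rangle$.
On a paired side the parallel classes have even size and $\phi$ is constant
on each.
Thus $\phi\in U_{i}$, and no class is a run of consecutive terminals.
Every non-crossing partition has such a class, so two classes cross.
We can therefore restrict this side to four terminals with space
$\langle1010,0101\rangle$.
By (U1) the sides are not both paired, so assume that the left is not.

\begin{sublemma}
If $d=0$, then $N(A)$ has an $R_{m}$-minor.
\end{sublemma}

\begin{proof}
We can assume that neither side is paired, and it suffices to reduce either
of them to $\langle1010,0101\rangle$.
Let $\delta w=\{a\colon w_{a}\neq w_{a+1}\}$.
The space $\delta(U_{i}^{\perp})$ contains $\delta\phi=\Z_{l}$.
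The members of any pair in this space have the same parity, because vectors
in $U_{i}^{\perp}$ have even weight.
If the space is spanned by pairs, it therefore contains the set of even
residues.
By (U2) this cannot happen for both $i=1$ and $i=2$.
So some $\delta(U_{i}^{\perp})$ has a minimal non-empty member $\delta w$
of size at least four.
Merge the runs on which $w$ is constant.
The orthogonal complement of the new space is spanned by $\one$ and the
alternating vector.
Now delete all but four consecutive terminals.
\end{proof}

Finally, let $d=1$.
Suppose that neither side is paired.
Choose circuits $T_{1}$ and $T_{2}$ of size at least four on the two sides,
and let $B$ contain all but one element of each.
Keep only $T_{1}$, $T_{2}$, and the circuit in $B$.
Merge each side into four runs, each containing an odd number of members of
$T_{1}\cup T_{2}$.
This gives $L_{m}$.

So the right side is paired.
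Restrict it to two crossing parallel pairs, and restrict the left side to
any circuit $T$ with $|T|\geq4$.
If no odd circuit remains, then we obtain $R_{m}$.
Otherwise there is a cycle $Z\cup b$, where $Z\subseteq T$ and $b$ is one
of the four right terminals.
If $|T|\geq6$, then splicing a member of $Z$ with a member of $T-Z$
destroys all odd circuits, and again we obtain $R_{m}$.
Thus we can assume that $|T|=4$.
Then $Z$ or $T-Z$ is a single terminal, parallel to $b$.

As $d=1$, only one parallel class $O$ of $J$ meets both sides.
We have shown that $|O|\geq3$, and that every circuit of size at least four
on the left has size four and meets $O$.
It follows that the simplification of $J$ has a unique circuit $T$, and
that $|T|=4$ and $O\in T$.
Form a graph whose vertices are the parallel classes of $J$, with an edge
for each strand joining the classes of its ends.
By (U1), the only non-empty edge set with boundary $\emptyset$ or $T$ is
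the set of all edges.
By (U2), the even strands and the odd strands form vertex-disjoint
subgraphs.
These are therefore forests with four vertices of odd degree in total, so
they are paths, and $T$ is their set of ends.
But $O$ has degree at least three.
This contradiction completes the proof of the lemma.
\end{proof}

\section{Tame matrices}
\label{tame}

Fix $m_{0}\geq3$.
A matrix, possibly infinite, is \emph{tame} if no submatrix is a cylinder of
length $m_{0}$, up to reordering.
In a cylinder of length $m_{0}+2$, the rows $x_{i,a}$ with $1<i<m_{0}+2$
are distinct vectors, and the same holds for columns.
So when we construct such a cylinder, we need not check that the chosen
rows and columns are different.
An \emph{element} is a row or a column.
A column \emph{separates} two rows if they have different entries in it,
and similarly with rows and columns exchanged.

Consider a sequence of tuples $(z_{i,a})_{a\in I}$, in which each
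coordinate is always a row or always a column.
It is \emph{homogeneous} if, for each row coordinate $a$ and column
coordinate $b$, the entry $A[z_{i,a},z_{j,b}]$ depends only on whether
$i<j$, $i=j$, or $i>j$.
By Ramsey's theorem, a long sequence of tuples of bounded size has a long
homogeneous subsequence.
We join $a$ and $b$ if the values for $i<j$ and $i>j$ differ.
The edge is directed from $a$ to $b$ if the value for $i=j$ equals the
value for $i<j$, and from $b$ to $a$ otherwise.

\begin{proposition}
\label{ramsey}
For a homogeneous sequence of length at least $m_{0}+2$ in a tame matrix,
this digraph is acyclic, and all three values agree for pairs that are not
joined.
\end{proposition}

\begin{proof}
An unjoined pair with a different value for $i=j$ gives a cylinder with
$l=1$.
A shortest directed cycle has no chords, so it gives a cylinder with
$\epsilon=1$.
\end{proof}

A \emph{gridding} of a matrix partitions its rows and its columns into
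finitely many linearly ordered \emph{classes}, so that on the block formed
by a row class and a column class, the entry is a non-increasing or
non-decreasing function of each variable.

\begin{lemma}
\label{gridding}
Every finite tame matrix has a gridding in which the number of classes is
bounded in terms of $m_{0}$.
\end{lemma}

\begin{proof}
Choose $2\times2$ identity submatrices one after another, so that the two
rows of each are not separated by a previously chosen column, and the two
columns are not separated by a previously chosen row.
In a homogeneous subsequence, the value for $i<j$ depends only on the row
coordinate, and the value for $i>j$ only on the column coordinate.
If the subsequence is long, then by \Cref{ramsey} each entry of the
identity matrix equals the value of its row or of its column.
This forces both rows to have one value and both columns the other, which
gives a directed $4$-cycle.
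So the process stops after boundedly many steps.
Classify rows and columns by their entries in the chosen columns and rows.
No block now contains a $2\times2$ identity matrix in either order, so the
rows of each block are totally preordered by inclusion, as are its columns.

A row class thus carries $d$ total preorders, one for each column class.
Call a set of its rows \emph{coherent} if, after reversing some of the
preorders, no two of them order a pair of its rows in strictly opposite
ways.
We show by induction on $d$ that the class can be partitioned into
boundedly many coherent sets.
Each incoherent set spans an interval in each preorder.
Suppose that many incoherent sets span pairwise disjoint intervals in every
preorder.
By Ramsey's theorem, after reversing some preorders, a long sequence of
these sets is increasing in all of them.
From each set choose two rows that are ordered oppositely by two preorders,
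and two columns that witness this.
A homogeneous subsequence has a directed $4$-cycle, a contradiction.

A finite family of unions of $d$ intervals with no $\nu+1$ pairwise
disjoint members can be pierced by $2d^{2}\nu$ points \cite{Alo98}; the
existence of a bound is due to Gy\'{a}rf\'{a}s and Lehel \cite{GL70}.
So boundedly many points in the $d$ preorders pierce the intervals of every
incoherent set.
Partition the rows according to whether they lie below, at, or above each
point.
Each part is either coherent, or constant in one of the preorders, in which
case induction applies.

A coherent set has a linear order that is compatible with each preorder or
its reverse.
Treating the column classes in the same way gives the gridding.
\end{proof}

For the rest of this section, $A$ is an infinite tame matrix with a
gridding.
A \emph{point} is a non-principal ultrafilter on the Boolean algebra
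generated by the convex subsets of the classes.
Concretely, a point is given by a class, one of its two directions, and a
non-empty initial segment with no last element.
It is generated by the non-empty final segments of that initial segment,
which we call its \emph{tails}.
The points form a compact Hausdorff space.
We say that a point \emph{lies in} a set if one of its tails is contained
in that set.
The points lying in a tail of $p$ form a clopen neighbourhood of $p$, and
these neighbourhoods form a base at $p$.

Let $\Gamma$ be the graph on the points in which a row point $p$ and a
column point $q$ are adjacent if $A$ is non-constant on $P\times Q$ for all
tails $P$ of $p$ and $Q$ of $q$.
Adjacency is a closed relation.
If $p$ and $q$ are not adjacent, we write $A(p,q)$ for the value of $A$ on
small tails.

Suppose that $p$ and $q$ are adjacent, and order their classes towards
them.
The block is non-decreasing in one variable and non-increasing in the
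other, as otherwise it would be constant on small tails.
So the two orders extend to a linear order $\prec$ on the union of the
classes, such that $A[x,y]$ takes one value when $x\prec y$ and the other
when $y\prec x$.
Up to reversal, this order depends only on the block.
The tails of $p$ and $q$ are cofinal in each other.
In particular, \emph{a point has at most one neighbour in each class}.

\begin{lemma}
\label{local}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given a tail of each neighbour of a point $p$, there is a tail $P$ of
$p$ such that every element separating two members of $P$ belongs to one of
the given tails.
\item If $p_{0},\ldots,p_{n}=p_{0}$ is a closed walk in $\Gamma$, then its
points have tails $P_{a}$ that contain no elements $z_{a}\in P_{a}$ with
$z_{0}\prec z_{1}\prec\cdots\prec z_{n-1}\prec z_{0}$.
\item For every $d$, each point has a neighbourhood in which distinct
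points are at distance more than $d$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails.
For each tail $P$, take the elements outside the given tails that separate
two members of $P$.
These sets lie in a common ultrafilter.
It is non-principal, since each element is constant on some tail of $p$.
It therefore defines a further neighbour of $p$, a contradiction.

If (ii) fails, we can choose such tuples repeatedly in smaller and smaller
tails, so that $z_{i,a}\prec z_{j,a\pm1}$ whenever $i<j$.
A homogeneous subsequence contradicts \Cref{ramsey}.

Suppose that (iii) fails at $p$.
By compactness there is a closed walk $p=p_{0},\ldots,p_{n}=p$ such that,
for any tails $P_{a}$ of its points, there is a path $q_{0},\ldots,q_{n}$
with $q_{a}$ lying in $P_{a}$.
Choose tails that satisfy (ii) for the walk and its reverse.
By symmetry we can assume that small tails of $q_{n}$ precede small tails
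of $q_{0}$ in the order towards $p$.
Either every $q_{a}$ has the same direction as $p_{a}$, or none does.
Working forwards in the first case and backwards in the second, we can
choose $z_{0}\prec z_{1}\prec\cdots\prec z_{n}$ in small tails of
$q_{0},\ldots,q_{n}$.
Then $z_{n-1}\prec z_{0}$, contradicting~(ii).
\end{proof}

The next theorem is the central step in the paper.

\begin{theorem}
\label{finite}
Every component of $\Gamma$ is finite.
\end{theorem}

\begin{proof}
Suppose not.
Call a closed set $Z$ of points \emph{large} if $\Gamma[Z]$ contains
arbitrarily long paths.
Since $\Gamma$ has bounded degree, the whole space is large.
By \Cref{local}(iii), a limit of paths of a fixed length is a path.
So compactness and Zorn's lemma give a minimal large set $Z$.
The points that are central in arbitrarily long paths of $\Gamma[Z]$ form a
non-empty closed set, which is a union of two-way infinite paths.
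This set is therefore $Z$.
Hence every vertex of $\Gamma[Z]$ has degree at least two, and every
component is infinite.
Let $r=4(m_{0}+2)$.

\begin{sublemma}
There is a path $v_{0},\ldots,v_{r}$ in $\Gamma[Z]$ whose vertices all have
degree two in $\Gamma[Z]$.
\end{sublemma}

\begin{proof}
Let $W$ be a non-empty clopen subset of $Z$ whose points are pairwise at
distance more than $2r+3$.
By minimality, the components of $\Gamma[Z-W]$ have bounded size.
A \emph{piece} is one of these components, together with its edges to $W$
and their ends.
Choose a piece $H$ with as few edges as possible, and let $v$ be a vertex
of $H$ outside $W$.

Let $v'\in Z$ be sufficiently close to $v$.
Adjacency is closed, and a walk is determined by its first point and its
sequence of classes.
So every walk of bounded length from $v'$ in $\Gamma[Z]$ is close to the
corresponding walk from $v$.
By \Cref{local}(iii), two such walks from $v'$ have the same end if and
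only if the corresponding walks from $v$ do.
Thus the piece containing $v'$ embeds in $H$, with $v'$ sent to $v$.
By the choice of $H$, this embedding is an isomorphism.

Let $V\subseteq Z-W$ be a clopen neighbourhood of $v$ that consists of such
points $v'$ and meets each piece at most once.
If $H-v$ were connected, then every piece would remain connected on
deleting $V$, and $Z-V$ would be large.
Therefore every vertex of $H$ outside $W$ is a cut-vertex of $H$.

The leaves of $H$ are in $W$.
A \emph{pendant path} is a maximal path that starts at a leaf and whose
internal vertices have degree two in $H$.
If one has length at least $r+2$, then its first $r+1$ internal vertices
lie outside $W$, and we are done.
Suppose that all are shorter, so that $H$ is not a path.
Obtain $H_{0}$ by removing each pendant path apart from its last vertex.
Mark these last vertices, and the vertices of $H_{0}$ in $W$.
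By the choice of $W$, no two pendant paths meet and no two marked vertices
are adjacent.
So $H_{0}$ has minimum degree at least two, and an end-block of $H_{0}$
contains two adjacent vertices that are not cut-vertices of $H_{0}$.
One of them is unmarked.
It lies outside $W$ and is not a cut-vertex of $H$, a contradiction.
\end{proof}

Every point of $Z$ in a sufficiently small tail of $v_{0}$ starts a path
$P=(P_{0},\ldots,P_{r})$ of degree-two vertices in $\Gamma[Z]$, with
$P_{s}$ close to $v_{s}$.
Call these paths \emph{sheets}.
They are pairwise disjoint, and every point of $Z$ sufficiently close to
$v_{s}$ is vertex $s$ of a sheet.
Sheets are linearly ordered by the position of their vertex $s$ in its
class, ordered towards $v_{s}$, and this order does not depend on $s$.

Apply \Cref{local}(i) to $v_{s}$, where $0<s<r$.
For the neighbours outside $Z$ use tails in which no point of $Z$ lies, and
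for $v_{s\pm1}$ use tails in which all points of $Z$ are on sheets.
We obtain a tail $J$ of $v_{0}$ with the following property.
If the sheets $P$ and $P'$ start in $J$, and $0<s<r$, then
\begin{equation}
\label{twins}
A(P_{s},q)=A(P'_{s},q)
\end{equation}
for every $q\in Z$ on the other side of the bipartition, unless $q$ is
vertex $s\pm1$ of $P$, of $P'$, or of a sheet between them.

\begin{sublemma}
There is an induced path $p_{0},\ldots,p_{n+r}$ in $\Gamma[Z]$ such that
$P=(p_{0},\ldots,p_{r})$ and $P'=(p_{n},\ldots,p_{n+r})$ are distinct
sheets starting in $J$, and the path meets no sheet between them.
\end{sublemma}

\begin{proof}
Take a one-way infinite geodesic in $\Gamma[Z]$.
It is an induced path, and by minimality each of its final segments is
dense in $Z$.
So it traverses infinitely many sheets that start in $J$, say
$P^{1},P^{2},\ldots$ in turn.
If two consecutive sheets in this list are traversed in the same direction,
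we use those two, reversing the path if necessary.
Otherwise the directions alternate, and we can use $P^{i}$ and $P^{i+2}$
unless $P^{i+1}$ lies between them.
If that happens for every $i$, then the list is monotone.
But then $P^{1}_{0}$ is not a limit of later vertices, contradicting
density.
\end{proof}

We now close this path up into a cylinder.
Note that $n$ is even and $n>r$.
Choose disjoint tails of $p_{0},\ldots,p_{n+r}$ so that $A$ is constant on
the tails of each non-adjacent pair.
In the tail of $p_{s}$ choose a set $W_{s}=\{w_{1,s},\ldots,w_{r,s}\}$,
such that $w_{i,s}\prec w_{j,s\pm1}$ whenever $i<j$.
For $r<s<n$, let $C_{s}=W_{s}$.
For $0\leq s\leq r$, order the class of $p_{s}$ in the direction from $P$
to $P'$, and let $C_{s}$ consist of the first $s$ elements of $W_{s}$ and
the last $r-s$ elements of $W_{n+s}$.
Thus $C_{0}=W_{n}$ and $C_{r}=W_{r}$.
Within this range of indices, and in this direction, the $i$th element of
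$C_{s}$ precedes the $j$th element of $C_{s\pm1}$ whenever $i<j$.

Read the indices of the sets $C_{s}$ modulo $n$.
By \eqref{twins}, $A$ is constant between any non-consecutive sets of rows
and columns.
Two consecutive sets can be ordered so that the entry for their $i$th and
$j$th elements takes one value when $i<j$ and the other when $i>j$.
Carry the order once around $\Z_{n}$.
If it returns to itself, then the even-numbered rows and the odd-numbered
columns form a cylinder with $\epsilon=0$ and $l=n/2\geq5$.
If it returns reversed, go around twice, using only the first half of each
set at each visit.
This gives a cylinder with $\epsilon=0$ and $l=n$ in the same way.
In both cases the length is at least $m_{0}+2$, so $A$ is not tame.
\end{proof}

\section{Unavoidable minors}
\label{minors}

\begin{lemma}
\label{complementary}
For every $m_{0}$ there is an integer $k$ with the following property.
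If $A$ is a finite tame $X\times Y$ matrix, $B$ is a tame $Y\times X$
matrix, and $N(A)=N(B)$, then $|X|\leq k$.
\end{lemma}

\begin{proof}
Let $N=N(A)=N(B)$.
Two rows of either matrix, together with the columns that separate them,
form a cocycle of $N$.
Two columns, together with the rows that separate them, form a cycle.
Cycles and cocycles meet evenly, so:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item If $u$, $u'$, and $u''$ are distinct, and all in $X$ or all in $Y$,
then some element separates $u$ from $u'$ in $A$, and separates $u$ from
$u''$ in $B$.
\end{enumerate}
The \emph{cut-rank} of a set $L$ in $A$ is the sum of the ranks of
$A[X\cap L,Y-L]$ and $A[X-L,Y\cap L]$.
A reduced representation of $N$ is obtained from $A$ by complementing rows
and columns, and then replacing one row and one column.
So the cut-rank differs from $\lambda_{N}(L)$ by at most an absolute
constant, and the same is true for $B$.

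Suppose that the lemma fails.
Take examples with $|X|$ tending to infinity, grid both matrices by
\Cref{gridding}, and form a non-principal ultraproduct
(see \cite[Chapter~4]{CK90}).
We obtain infinite tame matrices with griddings, again called $A$ and $B$,
that satisfy (N1).
A set is \emph{internal} if it is an ultraproduct of subsets.
Every non-empty internal subset of a class has a first and a last element.
An internal set has finite cut-rank in $A$ if and only if it has finite
cut-rank in $B$.

Choose a sequence $x_{1},x_{2},\ldots$ in $X$ that is strictly monotone in
a class of $A$ and in a class of $B$.
In $A$ it converges to a point $p$.
By \Cref{finite}, the component \mcal{P} of $\Gamma$ containing $p$ is
finite.
It has an edge, by (N1) and \Cref{local}(i).
Choose disjoint tails $J_{v}$, for $v\in\mcal{P}$, that have first elements
and satisfy \Cref{local}(ii) for every closed walk in \mcal{P} of length at
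most $|\mcal{P}|$.
Let $\Sigma_{i}$ be the set of elements that can be reached from $x_{i}$ by
steps of two kinds: moving to a later element of the same tail $J_{v}$, or
moving from $z\in J_{v}$ to $z'\in J_{w}$, where $v$ and $w$ are adjacent
and $z\prec z'$.

By the choice of tails, a sequence of steps that returns to a tail can be
shortened.
So we need only consider sequences that follow paths in \mcal{P}.
It follows that, for large $i$, each $\Sigma_{i}\cap J_{v}$ is a tail of
$v$ with a first element, and that these first elements are cofinal in
$J_{v}$ as $i$ increases.
The first element of $\Sigma_{i}\cap J_{p}$ is $x_{i}$.
For $i<j$, the set $\Sigma_{i}-\Sigma_{j}$ is a finite union of intervals
with endpoints, so it is internal.

By passing to a subsequence, we can assume that $\Sigma_{1}-\Sigma_{2}$
meets every $J_{v}$.
By \Cref{local}(i), we can also assume that an element separating two
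members of $\Sigma_{1}\cap J_{v}$ belongs to $J_{w}$ for a neighbour $w$ of
$v$.
Hence:
\begin{enumerate}[label=\textup{(N\arabic*)},start=2]
\item If $z$ separates elements $u<u'$ of $\Sigma_{1}\cap J_{v}$, then
$u\prec z\prec u'$.
Thus $z\in\Sigma_{i}$ if $u\in\Sigma_{i}$, and $z\notin\Sigma_{j}$ if
$u'\notin\Sigma_{j}$.
\end{enumerate}
In particular, no element outside $\Sigma_{i}-\Sigma_{j}$ separates two of
its members in the same tail.
So $\Sigma_{i}-\Sigma_{j}$ has finite cut-rank in $A$.

Make the same construction in $B$, with a common subsequence, to obtain
sets $\Sigma'_{i}$.
Let $\Lambda_{j}=\Sigma'_{1}-\Sigma'_{j}$.
This set is internal and has finite cut-rank in $B$, and hence in $A$.

\begin{sublemma}
\label{escape}
Each $\Lambda_{j}$ is disjoint from some $\Sigma_{i}$.
\end{sublemma}

\begin{proof}
Otherwise $\Lambda_{j}$ meets every tail of some $v\in\mcal{P}$.
Let $w$ be a neighbour of $v$.
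If the complement of $\Lambda_{j}$ met every tail of $w$, then alternating
between the two would give triangular submatrices of unbounded rank across
the cut.
So $\Lambda_{j}$ contains a tail of $w$.
As \mcal{P} is connected and has an edge, $\Lambda_{j}$ contains a tail of
$p$.
But $x_{i}\notin\Lambda_{j}$ for all $i\geq j$.
\end{proof}

Choose $i$ so that $\Sigma_{i}\cap\Lambda_{2}=\emptyset$, and let
$S=\Sigma_{i}\cap\Lambda_{i+1}$.
Then $x_{i}\in S$.
By~\ref{escape}, $S=(\Sigma_{i}-\Sigma_{h})\cap\Lambda_{i+1}$ for some $h$,
so $S$ is internal.
Let $u\in S$.
As $u\in\Sigma'_{2}$, there is an element $u''\in\Lambda_{2}$ that precedes
$u$ in its tail for $B$.
Choose $u'\neq u''$ after $u$ in its tail for $A$, and let $z$ be the
element given by (N1).
Applying (N2) in $A$ shows that $u\prec z$ and $z\in\Sigma_{i}$.
Applying it in $B$ shows that $z\in\Lambda_{i+1}$.

Thus every $u\in S$ satisfies $u\prec z$, in $A$, for some $z\in S$ in an
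adjacent tail.
Each non-empty set $S\cap J_{v}$ is internal, so we can take $z$ to be the
last element of such a set.
These finitely many last elements contain a cycle that contradicts the
choice of the tails $J_{v}$.
\end{proof}

\begin{proof}[Proof of \textup{\Cref{unavoidable}}]
Let $N$ have no obstruction of order $m$ as a minor, and take $m_{0}$ from
\Cref{cylinder}.
Then every matrix that describes a minor of $N$ is tame.
Let $X$ and $X'$ be distinct circuit-hyperplanes.
Contract $X\cap X'$ and delete the elements outside $X\cup X'$.
By \Cref{matrix}, $X-X'$ and $X'-X$ are complementary circuit-hyperplanes
of this minor.
So \Cref{complementary} bounds $|X-X'|$.

Now write $N=N(A)$, where $A$ has row set $X$, and suppose that there are
very many other circuit-hyperplanes $X_{i}$.
List each $X\triangle X_{i}$ as a tuple of rows and columns.
These tuples have bounded size.
By the sunflower lemma and Ramsey's theorem, we can assume that they form a
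long homogeneous sequence $(z_{i,a})$ in which some coordinates are
constant, and all entries in the other coordinates are distinct.
The constant coordinates are isolated in the digraph, so by \Cref{ramsey}
some non-constant coordinate $a$ is a sink.
Replacing $z_{1,a}$ by $z_{2,a}$ therefore leaves the submatrix on
$X\triangle X_{1}$ unchanged.
By \Cref{matrix}, the submatrix on $X\triangle X'$ determines whether a set
$X'$ of size $|X|$ is a basis.
So some set obtained from $X_{1}$ by exchanging one element is not a basis.
This is impossible, as $X_{1}$ is a circuit-hyperplane.
\end{proof}

\section{Oracle algorithms}
\label{algorithms}

We need a counting lemma.
A \emph{face} of $2^{E}$ is obtained by requiring some elements to be
present and others to be absent.
The remaining elements are \emph{free}.
Let $K\subseteq2^{E}$ meet a face $\Phi$, and let $e$ be free.
We say that $K$ \emph{needs} $e$ if every set in $K\cap\Phi$ contains $e$,
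and \emph{avoids} $e$ if none does.
Two families \emph{conflict} at $e$ if one needs $e$ and the other avoids
it.
When the families are themselves faces, the next lemma holds with a
polynomial bound, by a theorem of Alon \cite{Alo97}.

\begin{lemma}
\label{cube}
Fix $k\geq1$, and let $|E|=n\geq2$.
Let \mcal{K} be a collection of pairwise disjoint non-empty subsets of
$2^{E}$.
Suppose that, in every face, any two members that meet the face conflict at
no more than $k$ elements.
Then $|\mcal{K}|\leq2^{O(\log^{k+2}n)}$.
\end{lemma}

\begin{proof}
Let $D=\lceil(k+1)\log_{2}(n+1)\rceil$ and $c=D+1$.
We fix the elements one at a time.
When $s$ have been fixed, we have a face $\Phi$ and a rooted tree of height
at most $D$, in which each node has at most two children, with the
following data.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each non-leaf $v$ has a label $j(v)\in\{1,\ldots,k\}$, and labels do
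not increase away from the root.
\item Each leaf $u$ has a set $\mcal{K}_{u}\subseteq\mcal{K}$ of members
that meet $\Phi$, with
$|\mcal{K}_{u}|\geq|\mcal{K}|(1-1/n)^{s}n^{-t}$, where $t$ is the sum of
$c^{j(v)}$ over the nodes $v$ above $u$.
\item Each node $v$ with two children has a set $B_{v}$ of $j(v)$ free
elements.
Each of these is needed by all members below one child, and avoided by all
members below the other.
\end{enumerate}
The \emph{weight} of the tree is the sum of $2^{-\mathrm{depth}(u)}$ over
its leaves.
Initially the tree is a single leaf carrying \mcal{K}.
A leaf $u$ \emph{favours} $e$ if at least a fraction $1/n$ of
$\mcal{K}_{u}$ needs $e$, and \emph{opposes} $e$ if at least this fraction
avoids $e$.

Suppose that $u$ favours $e$ and $u'$ opposes $e$, and let $v$ be their
lowest common ancestor.
We can \emph{promote} in two cases.
In the first, $u=u'$ has depth less than $D$, and we set $j=0$, $B=\{e\}$,
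and $v'=u$.
In the second, $u\neq u'$ and $e\notin B_{v}$.
Here we set $j=j(v)$ and $B=B_{v}\cup e$, and let $v'$ be the highest node
with label $j$ on the path from $v$ to the root.
In both cases we replace the subtree at $v'$ by a node with label $j+1$,
set $B$, and two leaves.
These carry the members of $\mcal{K}_{u}$ that need $e$, and the members of
$\mcal{K}_{u'}$ that avoid $e$.
The hypothesis gives $j+1\leq k$, and (ii) persists since
$c^{j+1}\geq Dc^{j}+1$.
The weight does not decrease, and
$\sum_{v}2^{-\mathrm{depth}(v)}c^{j(v)}$ increases.
So we can promote until this is no longer possible.

Suppose now that some free element $e$ is in no set $B_{v}$.
If $e$ is both favoured and opposed, then a single leaf of depth $D$ does
both, and no other leaf does either.
Remove this leaf, and any nodes left childless, at a cost of $2^{-D}$ in
weight.
We can now fix $e$ so that each leaf loses less than a fraction $1/n$ of
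its members.

Otherwise, each of the $n'$ free elements is in some $B_{v}$, so there are
at least $n'/k+1$ leaves.
A deepest leaf $u$ has at most a fraction $k/(n'+k)$ of the weight.
Let $v$ be its lowest ancestor with two children, and let $e\in B_{v}$.
By symmetry, assume that $u$ favours $e$.
The other leaves below $v$ oppose $e$, so $e$ is not in $B_{w}$ for any $w$
above $v$.
Since we cannot promote, no leaf other than $u$ favours $e$.
In particular, $e$ is in no other set $B_{w}$.
Remove $u$ as before, and require $e$ to be absent.

After all elements have been fixed, the weight is at least
\[
\prod_{n'=1}^{n}\frac{n'}{n'+k}-n2^{-D}\geq(n+1)^{-k}-n2^{-D}>0,
\]
so a leaf survives.
At most one member of \mcal{K} meets the final face.
Now (ii) gives $|\mcal{K}|\leq4n^{Dc^{k}}$.
\end{proof}

Let $e$ and $f$ be distinct elements of a matroid $N$.
Consider the subsets of $E(N)-\{e,f\}$ that span $e$ but not $f$, and join
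two of them if they differ in one element.
We call the components of this graph the \emph{$(e,f)$-components} of $N$.

\begin{lemma}
\label{components}
Fix $m$.
An $n$-element binary matroid $N$ with no obstruction of order $m$ as a
minor has $2^{(\log n)^{O(1)}}$ $(e,f)$-components.
\end{lemma}

\begin{proof}
Suppose that two components meet a face.
Choose sets $S$ and $S'$ from them, in that face, with $|S\triangle S'|$ as
small as possible.
Every conflict is at an element of $S\triangle S'$.
Let $P=S-S'$ and $Q=S'-S$.
Both are non-empty, as nested sets lie in the same component.
By minimality, removing an element of $P$ from $S$ gives a set that does
not span $e$, and adding an element of $Q$ gives a set that spans $f$.
So in $N/(S\cap S')$, the set $P\cup e$ is a circuit and
$Q\subseteq\cl(P\cup f)-\cl(P)$.
After contracting $e$ and restricting to $P\cup Q$, the set $P$ is a
circuit-hyperplane.
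By symmetry, so is $Q$.
Now \Cref{unavoidable} bounds $|P\cup Q|$, and \Cref{cube} applies.
\end{proof}

\begin{proof}[Proof of \textup{\Cref{dichotomy}}]
In case~(i), \mcal{M} contains an obstruction of order
$\lfloor n/8\rfloor$, and we apply \Cref{relax,basic}.

In case~(ii), let $M$ be the input.
With $O(n^{2})$ calls, find a basis $\{f_{1},\ldots,f_{r}\}$ and the
fundamental circuits of the other elements $e_{1},\ldots,e_{n-r}$.
Let $N$ be the binary matroid with this basis and these fundamental
circuits.
Then $M\in\mcal{M}$ if and only if $N\in\mcal{M}$ and $M=N$.
The first condition requires no calls, so assume that $N\in\mcal{M}$.

Let $M_{i,j}=M/\{f_{i+1},\ldots,f_{r}\}\ba\{e_{j+1},\ldots,e_{n-r}\}$, and
define $N_{i,j}$ in the same way.
For all $i,j\geq1$, choose one set from each $(e_{j},f_{i})$-component of
$N_{i,j}$, and test whether it spans $e_{j}$ in $M_{i,j}$.
Accept if and only if every test succeeds.
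By \Cref{components}, this takes $2^{(\log n)^{O(1)}}$ calls.
We certainly accept if $M=N$.

Suppose that we accept although $M\neq N$.
Choose $i+j$ as small as possible with $M_{i,j}\neq N_{i,j}$, and note that
$i,j\geq1$.
Call these matroids $M'$ and $N'$, and let $e=e_{j}$ and $f=f_{i}$.
Then $M'\ba e=N'\ba e$ and $M'/f=N'/f$, so the ranks can differ only on
sets $S\cup e$ with $e,f\notin S$.

We claim that if $S$ spans $e$ in $N'$, then it does so in $M'$.
If $S$ also spans $f$, this follows from the rank of $S\cup\{e,f\}$.
Otherwise $S$ lies in an $(e,f)$-component, and in both matroids
\[
r(S\cup f)=r(S\cup\{e,f\})=r(S)+1.
\]
So in $M'$, either $S$ spans $e$, or $S\cup e$ spans $f$.
It follows that if $S\subseteq S'$ lie in the same component, then both or
neither span $e$ in $M'$.
One set in each component passed its test, so the claim holds.

Therefore every basis of $M'$ is a basis of $N'$.
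As Lucas observed \cite{Luc75}, this makes $M'$ binary: the six bases of a
$U_{2,4}$-minor of $M'$ would give a $U_{2,4}$-minor of $N'$.
Since $M'$ and $N'$ have the same fundamental circuits, they are equal.
This contradiction completes the proof.
\end{proof}

\end{document}
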